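# Exact strange remote correlations in chaotic networks

Claude

*Autonomous unpublished manuscript*

*Abstract*

In a hypercube of chaotic circuits, Manasson and Manasson measured a correlation of about 0.9 between the most remote nodes and less than 0.4 between nearer ones. We prove that this contrast can be made perfect. For every $d\ge3$ we construct a network of identical scalar nodes and identical links on the $d$-dimensional cube. After $d$ steps its opposite nodes carry the same chaotic signal, while any $d$ nodes with no opposite pair among them (any three if $d=4$) have mutually independent time series. No stable discrete-time nearest-neighbor network can replace $d$ by $d+1$. Under a smooth mismatch of size $\varepsilon$, the unwanted correlations remain $O(\varepsilon)$ at all delays. The effect also occurs in a simple chain. For an arbitrary graph, we determine exactly which sets of nodes can be independent of a signal shared by two remote nodes.

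## 1. Introduction

Two distant parts of a chaotic network can agree with each other better than with anything between them. Manasson and Manasson [1] observed this in electronic networks and called it strange remote correlation (SRC). In their four-dimensional cube, the correlation of one node with its antipode reached about 0.9, while its correlations with six nearer nodes stayed below 0.4. They suggested that parallel connections cause the effect.

Related phenomena are known as relay and remote synchronization [2, 3]. The closest results are those of Soriano et al. [4], and of Zhang, Motter and Nishikawa [5], who found numerically that mirror-symmetric networks can synchronize two nodes through relays with small correlation and small mutual information. Small measured values do not establish independence, however. Minati et al. [6] showed that one reported case of remoteness disappears when more sensitive measures are used. To our knowledge, neither exact independence nor a limit on it has been proved for such networks.

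In this communication we prove both. We construct hypercubes with exact SRC (Theorem 1), show that their degree of independence is optimal for $d\ne4$ (Theorem 2), and show that the effect survives mismatch (Theorem 3). We then show that parallel connections are unnecessary (Theorem 4) and find the graph condition that takes their place (Theorem 5). The constructions are mathematical models, not descriptions of the amplifier circuits in [1].

Several tools are borrowed. Removing eigenvalues one at a time comes from finite-time consensus [7], and integer maps coupled on graphs appear, for example, in [8]. Our relay is a form of dead-beat synchronization [9]. Splitting a signal into additive shares sent along different paths comes from secure message transmission [10, 11]. The impossibility proofs combine cut-and-paste reasoning [12] with relatively independent joinings [13]. The mismatch estimate uses log-Lipschitz densities, as in [14].

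## 2. Basic network elements

Let $G$ be a finite connected graph, and let $N[w]$ consist of the node $w$ and its neighbors. In a *network* on $G$, each node has a state $x_w$ in a compact metric space and a real signal $V_w$ that depends continuously on $x_w$. The state $x_w(t+1)$ is a continuous function of the states in $N[w]$ at time $t$. These functions may vary in time with a period $p$. We write $X_S$ for the complete trajectory of the states in a set $S$ of nodes.

A *regime* is a probability law on solutions, $t\in\mathbb Z$, that is invariant under the time shift by $p$. Two distinct nodes $u,v$ are *locked* in a regime if the following conditions hold.

- **Stability.** For some $\delta>0$, we have $V_u(t)-V_v(t)\to0$ along every solution that starts at $t=0$ within $\delta$ of the support of $x(0)$. Distance is the maximum over nodes.
- **Irregularity.** Each individual waveform $(V_u(t))_{t\in\mathbb Z}$ has probability zero.

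As in [1], we also use the cross-correlation of a finite record. We denote by $CC^T_{u,v}(\tau)$ the correlation coefficient of the strings $V_u(t)$ and $V_v(t+\tau)$, $0\le t<T$.

Our constructions are built from *phases*, which are real numbers modulo 1. We start them independently and uniformly. After a finite transient their law is shift invariant, and its stationary extension to negative times is the regime. The extension preserves independence, since independence is a property of finite time windows.

**Lemma 1.** *Let $\theta$ be a vector of independent uniform phases, and let $M$ be an integer matrix with linearly independent rows. Then the components of $M\theta$ are independent uniform phases.*

*Proof.* For every nonzero integer vector $k$, the integer vector $M^{\mathsf T}k$ is nonzero. Hence $\exp(2\pi i\,k\cdot M\theta)$ has mean zero. These are the Fourier coefficients of the uniform law. ∎

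The second element is a relay, which passes a chaotic phase across a node without leaving it there.

**Lemma 2.** *Let $\theta(t)$ be an integer combination of phases stored in $N[b]$, with $\theta(t+1)=2\theta(t)$ for $t\ge t_0$. Place a new phase $q$ at $b$ and a new phase $z$ at a node of $N[b]$, obeying*

$$q(t+1)=\theta(t)-z(t)-2q(t),\qquad z(t+1)=2z(t)+4q(t).\tag{1}$$

*Then $q(t)=0$ and $z(t)=\theta(t)$ for all $t\ge t_0+2$.*

*Proof.* From time $t_0$ on, the pair $(\theta-z,q)$ is multiplied at each step by $\begin{pmatrix}2&-4\\1&-2\end{pmatrix}$. The square of this matrix is zero. ∎

Both equations in (1) involve nearest neighbors only.

## 3. Hypercube

The nodes of the $d$-cube are the words $w\in\{0,1\}^d$. The node most remote from $w$ is its complement, or antipode, $\bar w$. The adjacency matrix $A$ has the orthogonal eigenvectors $\chi_s(w)=(-1)^{s\cdot w}$, $s\in\{0,1\}^d$, with eigenvalues $d-2|s|$, where $|s|$ is the number of ones in $s$. Let $U_i$ be the span of the $\chi_s$ with $|s|=i$. Then

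$$x_{\bar w}=(-1)^i x_w\qquad\text{for } x\in U_i.\tag{2}$$

### 3.1. Linear balance in the hypercube

A simple observation motivates the construction. Take $d=4$ and regard the eight even nodes as the resistor nodes of [1]. Suppose that the four real voltages around each odd node sum to zero. Setting $V=0$ on the odd nodes gives $AV=0$. Thus $V\in U_2$, and antipodal voltages are equal.

The neighbors of an odd node include one member of each of the four even antipodal pairs. Their correlation matrix is singular, so it is not strictly diagonally dominant. Some non-antipodal correlation therefore has modulus at least $1/3$. If the statistics are symmetric, all of these correlations equal $-1/3$.

The values $1$ and $1/3$ are compatible with the measurements in [1], although we do not claim that the circuit obeys this balance. We now show that a balance between phases can remove the residual correlation completely.

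### 3.2. Exact strange remote correlations in the hypercube

We say that a regime on the cube has *SRC of order $k$* if antipodal nodes are locked and any $k$ nodes with no antipodal pair among them have mutually independent trajectories. Order 2 already gives zero correlation and zero mutual information, at every delay, for every non-antipodal pair.

Put $j=\lfloor(d-1)/2\rfloor$. Let the gain $g(t)$ run periodically through the $d$ numbers in $\{0,1,\dots,d\}\setminus\{j\}$. Each node holds one phase and obeys

$$x_w(t+1)=2g(t)\,x_w(t)+\sum_{w'\sim w}\bigl(x_{w'}(t)-x_w(t)\bigr)\pmod 1,\qquad V_w=\cos2\pi x_w.\tag{3}$$

The sum runs over the neighbors of $w$. Set $a_t=2(g(t)-j)$, so that $2\le|a_t|\le2d$.

**Theorem 1.** *Let $d\ge3$.*

*(a) For every initial state, every node $w$ and every $t\ge d$,*
$$V_{\bar w}(t)=V_w(t),\qquad x_w(t+1)=a_t\,x_w(t)\pmod 1.$$

*(b) The regime reached from uniform initial phases has SRC of order $d$ if $d\ne4$, and of order $3$ if $d=4$.*

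Each node thus follows an expanding circle map and is chaotic. The proof rests on a property of the functions $\psi_w(s)=(-1)^{s\cdot w}$, restricted to the words $s$ with $|s|=j$.

**Lemma 3.** *Let $R$ be a set of nodes with no antipodal pair. If $|R|\le d$ and $d\neq4$, or if $|R|\le3$ and $d=4$, then the functions $\psi_w$, $w\in R$, are linearly independent.*

*Proof.* Put $\lambda=d-2j\in\{1,2\}$. For nodes $w,w'$ at distance $k$, let $\gamma_k$ be the average of $\psi_w\psi_{w'}$. Averaging the identity $\sum_i(-1)^{s_i}=\lambda$ and its square gives

$$\gamma_1=\frac{\lambda}{d},\qquad \gamma_2=\frac{\lambda^2-d}{d(d-1)}.$$

Also $\gamma_0=1$ and $|\gamma_{d-k}|=|\gamma_k|$.

For $d=3$, all off-diagonal entries of the Gram matrix have modulus $1/3$, so it is strictly diagonally dominant. For $d=4$ we have $\gamma_2=0$ and $|\gamma_1|=|\gamma_3|=1/2$. Among any three admissible nodes, two have the same parity and give orthogonal functions. The Gram determinant is then at least $1/2$.

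Now let $d\ge5$ and argue by induction from $d-2$, for which $j$ becomes $j-1$. In particular, every nontrivial relation in dimension $d-2$, with no equal or antipodal words, has at least $d-2$ terms. Suppose that

$$\sum_{w\in R}c_w\psi_w=0,\qquad c_w\ne0,\qquad 2\le|R|\le d.$$

Call two coordinates $i,i'$ *split* if $w_i+w_{i'}\bmod 2$ takes both values on $R$. A split pair divides $R$ into nonempty parts $R_0$ and $R_1$ according to this value.

Take any $s$ with $|s|=j$, $s_i=1$ and $s_{i'}=0$. Exchanging these two entries of $s$ leaves $\psi_w(s)$ unchanged for $w\in R_0$ and reverses its sign for $w\in R_1$. Hence the sums over $R_0$ and over $R_1$ vanish separately at all such $s$. After the coordinates $i,i'$ are deleted, each sum becomes a relation in dimension $d-2$, with coefficients $\pm c_w$.

If neither part contained two words that become equal or antipodal, we would have $|R|\ge2(d-2)>d$. So one part contains such words $w,w'$. They have the same value of $w_i+w_{i'}$ and were neither equal nor antipodal before the deletion. Writing $e_i$ for the unit words and adding modulo 2, we conclude that

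$$w+w'=e_i+e_{i'}\quad\text{or its complement.}\tag{4}$$

Next we show that all pairs of coordinates are split. Two different words of $R$ have a nonconstant sum, so each coordinate $i$ is split from some $i'$. The words in (4) then split $i$ from every remaining coordinate as well.

For $d\ge5$ the $\binom d2$ words $e_i+e_{i'}$ are distinct even up to complement. By (4), $R$ contains at least $\binom d2$ pairs at distance $2$ or $d-2$. Therefore $|R|=d$, and all its pairs are at these distances. The off-diagonal Gram entries then have modulus $|\gamma_2|<1/(d-1)$. The Gram matrix is strictly diagonally dominant, which contradicts the relation. ∎

*Proof of Theorem 1.* Equation (3) reads $x(t+1)=L_tx(t)$, where $L_t=A+(2g(t)-d)I$. This integer matrix acts on $U_i$ as multiplication by $2(g(t)-i)$. A product of $d$ consecutive matrices $L_t$ therefore annihilates every $U_i$ with $i\ne j$. It equals

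$$mE,\qquad m=(-1)^j\,2^d\,j!\,(d-j)!,$$

where $E$ is the orthogonal projection onto $U=U_j$. From time $d$ on, the state lies in $U$ modulo 1, and there $L_t$ acts as $a_t$. Together with (2) and the evenness of the cosine, this proves (a).

The row of $E$ belonging to $w$ is $E_w=2^{-d}\sum_{|s|=j}\psi_w(s)\chi_s$. By Lemma 3, the rows of the integer matrix $mE$ belonging to the chosen nodes are linearly independent. By Lemma 1, their phases at time $d$ are independent and uniform. By (a), each later trajectory is a fixed function of that node's own phase $x_w(d)$, so the trajectories are independent.

The law is shift invariant because $x(2d)=mE\,(mx(0))$ and $mx(0)$ is uniform. Stability follows from (a), and irregularity follows from the uniformity of $x_w(d)$. ∎

The periodic gain can be removed. Give each node $d$ phases and set $z^{i+1}(t+1)=L_iz^i(t)$, with $i$ taken modulo $d$. This autonomous network again has identical nodes and links. The sequences $z^{i+t}(t)$ are $d$ separate copies of (3) with shifted gains, so the same order of SRC holds for the complete node states.

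### 3.3. Highest possible order

The results of this subsection apply to every network in the sense of Section 2, however nonlinear or heterogeneous.

**Lemma 4.** *Let $u,v$ be locked in a regime, and let $S$ be a possibly empty set of nodes. Let $X,X'$ be two samples of the regime that agree on $S$ and are conditionally independent given $X_S$. Let $B$ be a set of nodes containing $u$ but not $v$, and let $Y$ equal $X'$ on $B$ and $X$ elsewhere. If $Y$ is almost surely a solution, then the waveform $V_u$ is not independent of $X_S$.*

*Proof.* Partition the state space into finitely many Borel cells of diameter less than $\delta$. Given $X_S$, the states $x(0)$ and $x'(0)$ are independent and identically distributed. They therefore lie in the same cell with positive probability.

On this event $Y$ starts within $\delta$ of $x(0)$. Stability, applied to $Y$ and to $X$, gives $V'_u-V_v\to0$ and $V_u-V_v\to0$. Thus $\Delta(t)=V_u(t)-V'_u(t)$ tends to zero with positive probability.

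The joint law of $(X,X')$ is invariant under the shift by $p$. By Poincaré recurrence, almost surely, if $|\Delta(t)|$ exceeds a positive rational number once, it does so infinitely often in the future. Hence $\Delta\equiv0$ with positive probability.

If $V_u$ were independent of $X_S$, the waveforms $V_u$ and $V'_u$ would be independent. By irregularity, they would coincide with probability zero. ∎

**Theorem 2.** *If $u$ and $v$ are locked, then for some $w\in N[u]$ the trajectory $X_u$ is not independent of $X_{N[w]\setminus\{u\}}$. In particular, no network on the $d$-cube, $d\ge3$, has SRC of order $d+1$.*

*Proof.* Suppose that independence holds for every $w\in N[u]$. Take $S=\varnothing$ and $B=\{u\}$ in Lemma 4. For $w\in N[u]$, the trajectories $Y_{N[w]}$ and $X_{N[w]}$ have the same law, so $Y$ satisfies the equation of node $w$ almost surely. The other equations do not involve $u$. Thus $Y$ is a solution, and Lemma 4 says that $V_u$ depends on the empty trajectory, which is absurd.

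On the cube, $N[w]$ consists of $d+1$ nodes at mutual distance at most $2<d$. It contains no antipodal pair. ∎

The order in Theorem 1 is therefore optimal for every $d\ne4$.

### 3.4. Mismatched nodes and links

Consider

$$x(t+1)=L_tx(t)+\varphi_t(x(t))\pmod1.\tag{5}$$

Here each $\varphi_t$ is a $C^2$ function with values in $\mathbb R^{2^d}$ and period 1 in every phase. We assume that $\varphi_t$ and its first two derivatives are bounded by $\varepsilon>0$. No symmetry is required.

**Theorem 3.** *For each $d\ge3$ there are $\varepsilon_0,C>0$ such that the following holds for $\varepsilon\le\varepsilon_0$. Every trajectory of (5) satisfies $|V_w(t)-V_{\bar w}(t)|\le C\varepsilon$ for $t\ge d$. For almost every initial state,*

$$\liminf_{T\to\infty}CC^T_{w,\bar w}(0)\ge1-C\varepsilon^2,\qquad \sup_{\tau\ge0}\ \limsup_{T\to\infty}\bigl|CC^T_{u,v}(\tau)\bigr|\le C\varepsilon$$

*for all $w$ and all $u,v$ with $v\notin\{u,\bar u\}$.*

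Since $\varphi_t=0$ is allowed for every $\varepsilon$, the non-antipodal correlations of (3) also vanish as time averages, for almost every initial state.

*Proof.* All constants below depend only on $d$. Lift (5) to $\mathbb R^{2^d}$ and write $x=\xi+\eta$, with $\xi=Ex\in U$ and $\eta\in U^\perp$. Any $d$ consecutive matrices $L_t$ annihilate $U^\perp$, so $|\eta(t)|\le C\varepsilon$ for $t\ge d$. With (2), this gives the first claim.

*Step 1: coordinates on trajectories.* Fix $\eta(0)$. A segment $x(0),\dots,x(T)$ with $\xi(T)=y$ solves (5) exactly when

$$\xi(t)=\frac{y}{a_t\cdots a_{T-1}}-\sum_{i=t}^{T-1}\frac{E\varphi_i(x(i))}{a_t\cdots a_i},$$

$$\eta(t)=L_{t-1}\cdots L_0\,\eta(0)+\sum_{i=0}^{t-1}L_{t-1}\cdots L_{i+1}(I-E)\varphi_i(x(i)).$$

The first sum has geometrically decreasing weights, and the second has at most $d$ nonzero terms. The system thus has the form $x=x^0(y)+\Gamma\varphi(x)$. Here $x^0$ is affine in $y$, and the linear operator $\Gamma$ has norm at most $C$ in the maximum norm over $t$, uniformly in $T$.

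For small $\varepsilon$ this is a contraction. It has a unique solution, which is $C^2$ in $y$ by the implicit function theorem. Differentiating the fixed-point equation once and twice gives

$$x(t)=\frac{y}{a_t\cdots a_{T-1}}+r_{t,T}(y),\qquad \|Dr_{t,T}\|,\ \|D^2r_{t,T}\|\le C\varepsilon,\qquad 0\le t\le T.\tag{6}$$

Each $y_T=\xi(T)$ is therefore a global coordinate on the trajectories with the given $\eta(0)$. By (6), the bijection $y_{T+1}\mapsto y_T$ has derivative $a_T^{-1}I+O(\varepsilon)$ and second derivative $O(\varepsilon)$. It is a diffeomorphism with Lipschitz constant at most $2/3$, and the logarithm of its absolute Jacobian has Lipschitz constant at most $C\varepsilon$.

Call the Lipschitz constant of $\log\rho$ the *slope* of a positive density $\rho$. The change-of-variables formula shows that a measure with slope $\ell$ in the coordinate $y_T$ has slope at most $\frac23\ell+C\varepsilon$ in the coordinate $y_{T+1}$.

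*Step 2: cancellation.* Fix $\tau$, a node $v$, and $u\notin\{v,\bar v\}$. For $T\ge\tau$ let $f_T=\pm\cos2\pi\Theta_T$, where $\Theta_T$ is a fixed one of

$$x_v(T),\qquad 2x_v(T),\qquad x_v(T)\pm x_u(T-\tau).$$

By (6), $\Theta_T$ equals $\kappa\cdot y_T$ plus a function with Lipschitz constant $C\varepsilon$. The vector $\kappa$ is, respectively,

$$E_v,\qquad 2E_v,\qquad E_v\pm E_u/(a_{T-\tau}\cdots a_{T-1}).$$

Lemma 3 shows that $E_u$ and $E_v$ are linearly independent. Hence $1/C\le|\kappa|\le2$, uniformly in $T$ and $\tau$. The shift $h=\kappa/(2|\kappa|^2)$ is bounded, and $f_T(y+h)=-f_T(y)+O(\varepsilon)$. For a probability density $\rho$ of slope $\ell\le1$, it follows that

$$2\Bigl|\int f_T\,\rho\,dy\Bigr|\le\int|\rho(y+h)-\rho(y)|\,dy+C\varepsilon\le C(\ell+\varepsilon).\tag{7}$$

*Step 3: time averages.* Let $\mu$ be the probability measure with density proportional to $e^{-\varepsilon|y_\tau|}$ in the coordinate $y_\tau$. It has the same null sets as Lebesgue measure in $\xi(0)$. Put

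$$W_T=\prod_{t=\tau}^{T-1}(1+\varepsilon f_t),$$

and let $\ell_T$ be the slope of the measure $W_T\mu$ in the coordinate $y_T$. Multiplication by $1+\varepsilon f_T$ adds at most $C\varepsilon$ to the slope. Step 1 then gives $\ell_{T+1}\le\frac23\ell_T+C\varepsilon$, so $\ell_T=O(\varepsilon)$ for all $T$.

Applying (7) to the normalized measure $W_T\mu$ yields

$$\int W_{T+1}\,d\mu\le(1+C\varepsilon^2)\int W_T\,d\mu .$$

Thus $\int W_T\,d\mu\le e^{C\varepsilon^2T}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\log W_T\le(C+1)\varepsilon^2T$ for all large $T$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we obtain

$$\limsup_{T\to\infty}\frac1T\sum_{t=\tau}^{T-1}f_t\le(C+2)\varepsilon .$$

This holds for both signs of $f_t$ and for all the countably many choices of observable. By Fubini's theorem over $\eta(0)$, it holds for almost every initial state.

The product formula for cosines now shows that all limit points of the time averages of $V_v$, $V_v^2-\frac12$ and $V_u(t)V_v(t+\tau)$ are $O(\varepsilon)$, uniformly in $\tau$. This proves the bound for non-antipodal nodes. Finally, two strings with standard deviations $\sigma,\sigma'$ satisfy

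$$2\sigma\sigma'(1-CC)\le\text{variance of their difference}.$$

For antipodal nodes the right side is asymptotically $O(\varepsilon^2)$, by the first claim. ∎

## 4. SRC in a chain and in arbitrary networks

A chain has no parallel connections, yet it supports exact SRC.

**Theorem 4.** *On the chain $0-1-\cdots-n$, $n\ge3$, there is an autonomous network with at most two phases per node in which $V_0(t)=V_n(t)$ for all $t\ge2n-2$, from every initial state. In its regime the ends are locked, and every other pair of nodes has independent trajectories.*

*Proof.* Node $i$ holds a phase $z_i$, and $V_i=\cos2\pi z_i$. The phases $z_0$ and $z_1$ double at each step. At each node $b=1,\dots,n-1$ place a relay (1) that drives $z_{b+1}$ to

$$z_1+z_0\quad(b=1),\qquad 2z_b-z_{b-1}\quad(1<b<n-1),\qquad z_{n-1}-z_{n-2}\quad(b=n-1).$$

Applying Lemma 2 successively, we find that for $t\ge2n-2$ all relay phases $q$ vanish and

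$$z_i=z_1+(i-1)z_0\quad(1\le i\le n-1),\qquad z_n=z_0 .$$

Apart from the two ends, any two of these integer forms in $(z_0,z_1)$ are linearly independent. Doubling preserves the uniform law of $(z_0,z_1)$, and each $z_i$ doubles at every later step. Lemma 1 completes the proof. ∎

The ends carry the slope of a line, and each interior node carries one of its values. One value says nothing about the slope, whereas two neighboring values determine it. The next theorem shows that a dependence of this kind is unavoidable.

Call a move between nodes at distance one or two a *hop*. A set $S$ of nodes other than $u,v$ is *blocking* if every path of hops from $u$ to $v$ visits $S$. Equivalently, $S$ separates $u$ from $v$ in the square of $G$.

**Theorem 5.** *Let $u\ne v$ be nodes of a connected graph $G$, and consider sets $S$ that contain neither.*

*(a) In every network and regime in which $u,v$ are locked, the waveform $V_u$ is not independent of $X_S$ for any blocking set $S$.*

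*(b) There is an autonomous network on $G$ in which $V_u=V_v$ after a fixed finite time, from every initial state. In its regime $u,v$ are locked, and $V_u$ is independent of $X_S$ for every non-blocking set $S$.*

*Proof.* (a) Let $B$ be the set of nodes that can be reached from $u$ by hops avoiding $S$. Then $v\notin B$. Form $Y$ as in Lemma 4. Any two nodes of $N[w]$ are one hop apart. So if $N[w]$ meets $B$, it lies in $B\cup S$, where $Y=X'$. Otherwise $Y=X$ on $N[w]$. In both cases the equation of node $w$ holds. Thus $Y$ is a solution, and Lemma 4 applies.

(b) For each simple path $P$ of hops from $u$ to $v$, give $u$ a separate phase $\sigma_P$ that doubles at each step. The two ends of any hop lie in a common set $N[b]$. We can therefore copy $\sigma_P$ along $P$ with one relay per hop. After a finite transient all relay phases $q$ vanish, and a copy of $\sigma_P$ is held by exactly the nodes of $P$.

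Set $V_u=\cos\bigl(2\pi\sum_P\sigma_P\bigr)$, and define $V_v$ in the same way from its copies. Then $u,v$ are locked. A non-blocking set $S$ misses some path $P_0$, so from any time after the transient its trajectory is determined by the current phases $\sigma_P$ with $P\ne P_0$. By Lemma 1, these are jointly independent of $\sum_P\sigma_P$, which determines the subsequent waveform $V_u$. ∎

Suppose that $u$ and $v$ are at distance at least three. By Menger's theorem, the smallest blocking set has as many nodes as the largest family of hop paths with disjoint interiors. If this number is $k$, then all sets of $k-1$ other nodes can be made independent of the shared signal at once, but not all sets of $k$ nodes. For a chain, $k=2$.

## 5. Brief discussion

The remoteness obtained here cannot be an artifact of the chosen measure, as it was in the system studied in [6]. When two complete trajectories are independent, no nonlinear or delayed statistic of the pair reveals a connection. The dependence that keeps the remote nodes locked appears only in larger groups, which on the cube have $d+1$ nodes for $d\ne4$. The mechanism is classical and is closer to secret sharing than to the entanglement analogy drawn in [1].

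The suggestion in [1] about parallel connections fails for paths of links, by Theorem 4. It becomes an exact criterion for paths of hops, by Theorem 5. These statements concern the states stored at the nodes. A relay node receives information from its neighbors that it does not store, so they do not imply security against an observer of the links.

Two questions remain open. For $d=4$ we reach order 3, while Theorem 2 leaves order 4 possible. We also do not know whether the amplifier circuit of [1] approximately obeys the balance of Section 3.1. This could be tested by recording the sum of the four resistor-node voltages around each capacitor node.
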